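\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\Sep{{\sf Sep}}
\def\Sepp{{\sf Sepp}}
\def\lcm{{\sf lcm}}
\def\Alt{\operatorname{Alt}}
\def\diam{\operatorname{diam}}
\def\eps{\varepsilon}

\title{Almost Log-Squared Lower Bounds on Words Separation:\\
Short Identities in Transformation Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Sep(n)$ be the least number of states that allows a deterministic finite automaton to tell apart any two given words of length at most $n$. Let $\Sepp(n)$ be the same number for automata whose letters act as permutations. The best earlier lower bounds on both functions have order $\log n\log\log n$. We construct identities of length $e^{O(\sqrt{k\log k})}$ in the full transformation semigroups $T_k$, and so obtain $\Sep(n)=\Omega(\log^2 n/\log\log n)$. For the symmetric groups $S_k$ we construct positive identities of length $e^{O(\sqrt k)}$. This gives $\Sepp(n)=\Omega(\log^2 n)$ and refutes a conjecture of Karpova and Shur. The main ingredient is a positive word of quasipolynomial length that evaluates to a 3-cycle on every generating pair of $A_k$ or $S_k$.
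\end{abstract}

\section{Introduction}

How large must a finite automaton be to react differently to two given words? Goral\v{c}\'{\i}k and Koubek \cite{GK} asked this forty years ago, and the known upper and lower bounds are still exponentially far apart. This paper is about lower bounds, that is, about pairs of words that fool all small automata. We use the notation of Bulatov, Karpova, Shur, and Startsev \cite{BKSS}.

Words are over $\{x,y\}$ unless stated otherwise. For a deterministic finite automaton (dfa) with state set $Q$, let $s.w$ be the state reached from $s$ by the word $w$, and let $J.w=\{s.w: s\in J\}$. A dfa \emph{separates} $u$ and $v$ if these words take its initial state to different states. The least size of such a dfa is $\Sep(u,v)$, and $\Sep(n)$ is the maximum of $\Sep(u,v)$ over distinct words of length at most $n$. Allowing only \emph{permutational} dfa's, in which both letters permute $Q$, we get $\Sepp(u,v)$ and $\Sepp(n)$.

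Let $T_k$ be the semigroup of all maps of a $k$-element set to itself. For distinct words $u,v$ we write $u\equiv_k v$ if they have equal values for all $x,y\in T_k$, and $u\cong_k v$ if they have equal values for all $x,y\in S_k$. We then speak of an \emph{identity} of $T_k$ or a \emph{positive identity} of $S_k$; its \emph{length} is $\max(|u|,|v|)$. A pair of distinct words of equal length is called \emph{uniform}.

\begin{fact}[\cite{BKSS}]\label{f:sep}
$\Sep(u,v)>k$ if and only if $u\equiv_k v$, and $\Sepp(u,v)>k$ if and only if $u\cong_k v$.
\end{fact}

The upper bound on $\Sep(n)$ has gone from $o(n)$ \cite{GK} to $\widetilde O(n^{2/5})$ \cite{Rob89}, $\widetilde O(n^{1/3})$ \cite{Cha}, and recently $\widetilde O(n^{1/4})$ \cite{Bat}. The classical lower bound $(1+o(1))\log n$ comes from the identity $x^{k-1}\equiv_k x^{k-1+\lcm(k)}$, where $\lcm(k)$ is the least common multiple of $1,\dots,k$. The main theorem of \cite{BKSS} gives an identity of length $2\lcm(k-1)+6(k-1)$, which is shorter for infinitely many $k$ but still has length $e^{k+o(k)}$. According to \cite{Bat}, a recent preprint of Howe, Huffman, Kohlmeyer, and Kruer \cite{HHKK} claims $\Sep(n)\ge(1+o(1))\log n\log\log n$; we know that work only through this citation. Here we find identities of length $e^{O(\sqrt{k\log k})}$, so that
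\[
\Sep(n)=\Omega(\log^2n/\log\log n).
\]

For permutational automata, Robson \cite{Rob96} proved $\Sepp(n)=O(\sqrt n)$. The lower bound $(3/2+o(1))\log n$ of \cite{BKSS} was raised to $(1+o(1))\log n\log\log n$ by Xu and Regan \cite{XR}. They also showed that their construction cannot give identities shorter than $e^{\Omega(k/\log k)}$, and they named length $e^{O(\sqrt{k\log k})}$ as a target. Karpova and Shur \cite[Conjecture~15]{KS} conjectured that for large $k$ a shortest positive identity of $S_k$ belongs to a class that they call numerical. This would imply $\Sepp(n)=O(\log^2n/\log\log n)$; we rely here on the account of \cite{KS} given in \cite[Section~5]{XR}. We find positive identities of length $e^{O(\sqrt k)}$, so that
\[
\Sepp(n)=\Omega(\log^2 n),
\]
and the conjecture is false. If inverses are allowed, then $S_k$ has identities of quasipolynomial length, as shown by Kozma and Thom \cite{KT}. We borrow their plan of merging many random candidates along a balanced tree. Their merging operation is the commutator, and most of our work goes into a substitute for it that needs no inverses.

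Section~\ref{s:semi} reduces the problem for $T_k$ to the problem for $S_k$. Section~\ref{s:grou} reduces the latter to the construction of one special word, and Section~\ref{s:cycle} constructs this word.

Throughout, $k$ is sufficiently large, $\log$ is the natural logarithm, and \emph{quasipolynomial} means at most $\exp((\log k)^{O(1)})$. A \emph{list} is a finite sequence, possibly with repetitions. Maps are composed from left to right, $a^g=g^{-1}ag$, and $[a,b]=a^{-1}b^{-1}ab$. For $\sqrt k\le\ell\le k$ we put
\[
M_\ell=\prod_{p\le\ell,\ p\text{ prime}}p^{\lfloor\log_pk\rfloor}.
\]
Then $k\le M_\ell=e^{O(\ell)}$ by Chebyshev's bound. For $m\le k$, the number $m/\gcd(m,M_\ell)$ has no prime factor $\le\ell$.

\section{Identities in $T_k$}\label{s:semi}

\begin{theorem}\label{t:semi}
The semigroup $T_k$ satisfies a uniform binary identity of length $e^{O(\sqrt{k\log k})}$.
\end{theorem}

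\begin{corollary}
$\Sep(n)=\Omega(\log^2n/\log\log n)$.
\end{corollary}

The corollary follows from Fact~\ref{f:sep}. To prove the theorem, we force every dfa to behave like a permutational one.

\begin{proposition}\label{p:reduce}
There are a word $\sigma$ and a uniform pair $(p,q)$, all three words of length $e^{O(\sqrt{k\log k})}$, such that in every $k$-state dfa the set $Q.\sigma$ lies in a set of states permuted by both $p$ and $q$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:semi}]
Let $U\cong_kV$ be the uniform identity of length $e^{O(\sqrt k)}$ from Theorem~\ref{t:grou} below. Then $\sigma U(p,q)\equiv_k\sigma V(p,q)$. The two sides are distinct words because $(p,q)$ is uniform.
\end{proof}

We prove Proposition~\ref{p:reduce} in two steps. In both, words are chosen at random and a union bound is taken over the $k^{2k}$ transition functions, as for universal traversal sequences \cite{AKLLR}.

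Put $\eps=1/(4k^2)$. For a list $A$ of words, let $P_A(s,F)$ be the fraction of $a\in A$ with $s.a\in F$. A nonempty set $J\subseteq Q$ is \emph{$A$-mixing} if $J.a\subseteq J$ for all $a\in A$ and
\[
|P_A(s,F)-P_A(s',F)|\le\eps\qquad\text{for all }s,s'\in J\text{ and }F\subseteq J.
\]
A list is \emph{proper} if it contains a uniform pair.

\begin{lemma}\label{l:mix}
There are a word $\sigma$ and a proper list $A$ of $2k^7$ words, all of length $e^{O(\sqrt{k\log k})}$, such that in every $k$-state dfa the set $Q.\sigma$ is covered by $A$-mixing sets.
\end{lemma}

\begin{proof}
Let $\ell=\sqrt{k\log k}$, $X=x^{M_\ell}$, and $b_i=X^iy$ for $1\le i\le k$. Fix a dfa. For every state $s$, the state $s.X$ lies on a cycle $C(s)$ of the map $X$. Each cycle of $X$ has length 1 or more than $\ell$, so at most $k/\ell$ cycles are nontrivial.

Consider the digraph with the edges $s\to s.b_i$. The set of successors of $s$ is $C(s).y$. For a random $i$, each successor is reached with probability at least $1/k$, and with probability 1 if $C(s)$ is trivial. The states of a shortest path, apart from the last one, have distinct cycles $C(s)$, since otherwise there would be a shortcut. Let $v$ be a product of $j$ independent random words $b_i$, with $j$ uniform in $\{0,\dots,k-1\}$. Then
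\[
\Pr(s.v=t)\ge\gamma:=k^{-1-k/\ell}\qquad\text{whenever $t$ is reachable from $s$.}
\]

Let $w$ be a product of $\lceil k/\gamma\rceil$ independent copies of $v$. Its length is $e^{O(\ell)}$. Call a strongly connected component with no outgoing edges a \emph{sink}. For every $s$, the state $s.w$ lies outside all sinks with probability at most $(1-\gamma)^{k/\gamma}\le e^{-k}$. If $s$ and $s'$ lie in the same sink, then, by coupling, the distributions of $s.w$ and $s'.w$ are within $e^{-k}$ in total variation.

Take $k^7$ independent samples $w_j$ of $w$. By Hoeffding's inequality, the fraction of samples with $s.w_j\in F$ is within $\eps/3$ of $\Pr(s.w\in F)$, except with probability $2e^{-k^3/72}$. So we can fix samples for which this holds for all dfa's, all $s$, and all $F$. Let $A$ consist of all words $b_1b_2w_j$ and $b_2b_1w_j$. This list is proper, and every sink is $A$-mixing. Since $k(e^{-k}+\eps/3)<1$, in every dfa some $w_j$ maps all of $Q$ into the sinks. Hence we can take the product of all the $w_j$ as $\sigma$.
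\end{proof}

The next lemma weighs sets of states by a stationary distribution, an idea of Friedman \cite{Fri}.

\begin{lemma}\label{l:halve}
Let $A$ be a proper list of $K$ words. There are a word $z^*$ and a proper list $A^*$ of $k^2K$ words, each a product of $(kK)^{O(1)}$ members of $A$, with the following property. For every $k$-state dfa and every $A$-mixing set $J$, the set $J^*=J.z^*$ is $A^*$-mixing, and either all words of $A^*$ permute $J^*$ or $|J^*|\le\frac23|J|$.
\end{lemma}

\begin{proof}
Fix a dfa and an $A$-mixing set $J$. Let $d=|J|$, and let $\pi$ be a stationary distribution of $P_A$ on $J$. Then $|P_A(s,F)-\pi(F)|\le\eps$ for all $s\in J$ and $F\subseteq J$. The \emph{fibers} of a product $u$ of members of $A$ are the sets $\{s\in J:s.u=t\}$. A fiber $F$ is \emph{light} if $\pi(F)\le2\eps$, \emph{heavy} if $\pi(F)\ge0.9/d$, and \emph{medium} otherwise.

We first find words with no medium fibers. Let $u_n$ be a product of $n$ independent random members of $A$. Let $E_n\in[0,1]$ be the expectation of $\sum_F\pi(F)^2$, the sum being over the fibers of $u_n$. The fibers of $au_n$ are the preimages $a^{-1}F$ in $J$, and for a random $a\in A$ the mean of $\pi(a^{-1}F)$ is $\pi(F)$. So $E_{n+1}-E_n$ is the expected sum of the variances of the numbers $\pi(a^{-1}F)$.

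Choose $t\in J$ with $\pi(t)\ge1/d$. If $F$ is medium, then $t.a\in F$ with probability at least $\eps$, and in that case $\pi(a^{-1}F)\ge\pi(F)+0.1/k$. Thus
\[
E_{n+1}-E_n\ge\Pr(u_n\text{ has a medium fiber})/(400k^4).
\]
For $n$ uniform in $\{0,\dots,800k^4-1\}$, the word $u_n$ therefore has no medium fibers with probability at least $1/2$. There are at most $k^{2k}2^k$ choices of the dfa and $J$. So some list $U$ of $k^2$ such words contains, for each choice, a word with no medium fibers.

Let $z$ be the product of all words $au$ with $a\in A$ and $u\in U$. Let $B$ be the list of all words $auz$, and put $J'=J.z$. Every word of $B$ maps $J$ into $J'$. Suppose that some $b\in B$ does not permute $J'$. We claim that every $S\subseteq J$ with $|S|>\frac23d$ is made smaller by some product of two members of $B$.

Take $u\in U$ with no medium fibers, and let $H$ be the set of states whose $u$-fibers are heavy. A random $a\in A$ sends some state of $J$ to a light fiber with probability at most $d(2d\eps+\eps)<1$. So $J.au\subseteq H$ for some $a$. As $au$ is a factor of $z$, we get $|J'|\le|H|$. Now $|H.zb|\le|J'.b|<|H|$, so $zb$ merges two states of $H$. Hence $uzb$ is constant on a union $F$ of two heavy fibers. For a random $a\in A$, the expected number of states $s\in S$ with $s.a\in F$ is at least $|S|(1.8/d-\eps)>1$. So $|S.(auz)b|<|S|$ for some $a$, which proves the claim.

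Let $z'$ be a product of $2k^3|B|^2$ independent random members of $B$. Split it into $k$ phases of $k^2|B|^2$ pairs each. By the claim, a phase fails to shrink a set of size greater than $\frac23d$ with probability at most $e^{-k^2}$. So we can fix $z'$ such that, for all dfa's and all $J$, either all words of $B$ permute $J'$ or $|J'.z'|\le\frac23d$.

Put $z^*=zz'$, and let $A^*$ be the list of all words $auzz'$. It is proper and maps $J$ into $J^*\subseteq J$. The set $J^*$ is $A^*$-mixing because $P_{A^*}(s,F)$ is the average over $u$ of $P_A(s,F_u)$, where $F_u$ is the preimage of $F$ in $J$ under $uzz'$. If all words of $B$ permute $J'$, then $J^*=J'$ and all words of $A^*$ permute it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:reduce}]
Start with $\sigma$ and $A$ from Lemma~\ref{l:mix}. Apply Lemma~\ref{l:halve} $\lceil3\log k\rceil$ times, each time replacing $\sigma$ by $\sigma z^*$ and $A$ by $A^*$. A nonempty set cannot shrink by the factor $2/3$ at every step, and once it is permuted by the whole list, it remains so. Hence, at the end, $Q.\sigma$ lies in a union of sets permuted by all words of the list. Take a uniform pair $(p,q)$ from this list. All the lists have size $e^{O(\log^2k)}$, so the lengths have grown by a factor of $e^{O(\log^3k)}$.
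\end{proof}

\section{Positive Identities in $S_k$}\label{s:grou}

\begin{theorem}\label{t:grou}
The group $S_k$ satisfies a uniform binary positive identity of length $e^{O(\sqrt k)}$.
\end{theorem}

\begin{corollary}
$\Sepp(n)=\Omega(\log^2n)$.
\end{corollary}

Call $(x,y)$ a \emph{giant pair} if $x$ and $y$ generate $A_\kappa$ or $S_\kappa$ in the natural action, where $\sqrt k\le\kappa\le k$. The next proposition is proved in Section~\ref{s:cycle}.

\begin{proposition}\label{p:cycle}
There is a word $t$ of quasipolynomial length, containing both letters, whose value on every giant pair is a 3-cycle.
\end{proposition}

If a uniform pair $(u,v)$ is substituted into a uniform pair $(U,V)$, the result $(U(u,v),V(u,v))$ is again uniform, and the lengths multiply. Moreover, the new words have equal values whenever $u$ and $v$ do. Let $L(k)$ be the least length of a uniform positive identity of $S_k$.

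\begin{lemma}\label{l:prim}
There is a uniform pair of length at most $L(\lceil3\sqrt k\rceil)\exp((\log k)^{O(1)})$ whose words have equal values whenever $x,y$ generate a primitive group of degree at most $k$.
\end{lemma}

\begin{proof}
By Mar\'oti's theorem \cite{Mar}, a primitive group of degree $\kappa$ either has order less than $\kappa^{1+\log_2\kappa}$, or is one of four Mathieu groups, or lies between $A_m^r$ and $S_m\wr S_r$, where $\kappa=\binom mj^r$ and $1\le j\le m/2$. In the last case, either $j=r=1$ or $mr\le3\sqrt\kappa$. So one of the following holds:
\begin{enumerate}
\item[(i)] $(x,y)$ is a giant pair;
\item[(ii)] the group is isomorphic to a subgroup of $S_{\lceil3\sqrt k\rceil}$;
\item[(iii)] the group has order $e^{O(\log^2k)}$.
\end{enumerate}
Pyber and Shalev \cite{PS} showed that $S_\kappa$ has at most $\kappa^{O(\log\kappa)}$ conjugacy classes of primitive subgroups. So, up to conjugacy, the primitive groups in (iii) contain $e^{O(\log^2k)}$ pairs of elements in total. The values of a word on all these pairs are described by $e^{O(\log^2k)}$ bits. By the pigeonhole principle, some uniform pair of length $e^{O(\log^2k)}$ is an identity of all these groups.

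Now take the uniform pair $(t^3x,xt^3)$, which settles (i). Substitute it into a shortest uniform identity of $S_{\lceil3\sqrt k\rceil}$, and substitute the result into the identity just found.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:grou}]
Let $x,y\in S_k$ and $G=\langle x,y\rangle$, and let $N$ be the normal closure of $x^{-1}y$ in $G$. The \emph{width} of $(x,y)$ is the largest size of an $N$-orbit. Each $G$-orbit is a union of $N$-orbits, which $x$ and $y$ permute in one and the same cycle. If we replace $x,y$ by the values of a uniform pair, then the new group $N$ is a subgroup of the old one. We make a fixed sequence of such replacements, after which $x=y$.

First we reduce the width. Suppose that it is at most $k/2^i$. Replace $(x,y)$ by $(x^\mu,y^\mu)$, where $\mu=\lcm(2^{i+1})$, and then apply the pair from Lemma~\ref{l:prim}. Let $\Omega$ be an old $N$-orbit of size greater than $k/2^{i+1}$. It has fewer than $2^{i+1}$ images under $G$, so it is invariant under $H=\langle x^\mu,y^\mu\rangle$. On each nontrivial $H$-orbit in $\Omega$, choose a system of maximal blocks. The action of $H$ on these blocks is primitive, so by Lemma~\ref{l:prim} the new group $N$ fixes each block. The blocks have size at most $|\Omega|/2$, so the new width is at most $k/2^{i+1}$.

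We do this for all $i\ge0$ with $2^i<\sqrt k$. The product of the numbers $\mu$ is $e^{O(\sqrt k)}$, and the resulting width is at most $\sqrt k$.

Now put $M=M_{\sqrt k}$, and consider a $G$-orbit consisting of $m$ orbits of $N$. The permutations $x^m$ and $y^m$ preserve each of these, so $x^{mM}=y^{mM}=1$ on the $G$-orbit. Also, $m$ divides $Mp$ for some prime $p\le k$. Split the primes up to $k$ into $r=O(\sqrt k)$ batches of size at most $\lceil\sqrt k/\log k\rceil$. Let $d_i=e^{O(\sqrt k)}$ be $M^2$ times the product of the $i$th batch. On every $G$-orbit we have $x^{d_i}=y^{d_i}=1$ for some $i$.

We finish with the recursion of Xu and Regan \cite[Section~3]{XR}:
\[
u_0=x,\qquad v_0=y,\qquad u_i=u_{i-1}\,w_i\,v_{i-1},\qquad v_i=v_{i-1}\,w_i\,u_{i-1}.
\]
Here $u_{i-1}$ is written as a product of $3^{i-1}$ powers of letters. The word $w_i$ is obtained by reversing this product and replacing each exponent $a$ by the number in $\{1,\dots,d_i\}$ congruent to $-a$ modulo $d_i$. If $x^{d_i}=y^{d_i}=1$, then $w_i=u_{i-1}^{-1}$, so $u_i=v_i$, and all later pairs have equal values too. Thus $u_r=v_r$ on every $G$-orbit. The pair $(u_r,v_r)$ is uniform and has length at most $3^r\max_id_i=e^{O(\sqrt k)}$.

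Altogether,
\[
\log L(k)\le O(\sqrt k)+O(\log k)\cdot\log L(\lceil3\sqrt k\rceil),
\]
and $\log L(k)=O(\sqrt k)$ follows by induction.
\end{proof}

\section{A Word Evaluating to 3-Cycles}\label{s:cycle}

It is easy to list polynomially many words so that, on each giant pair, one of them is a 3-cycle. The task is to merge two such candidates into one, at a cost proportional to the \emph{sum} of their lengths. Changing a factor $ab$ of a word to $ba$ multiplies its value by a conjugate of $[b,a]$. This commutator moves at most six points if either $a$ or $b$ is a 3-cycle. So we can get words with values $g,gc_1,\dots,gc_h$, where $g$ is unknown and each $c_j$ moves few points. Most of this section shows how to get rid of $g$.

Let $\diam H$ be the largest diameter of an undirected Cayley graph of the group $H$. We use three known results.
\begin{itemize}
\item (Jordan; see \cite[Chapter~5]{DM}.) There is a constant $n_0\ge21$ such that a primitive group of degree $m\ge n_0/3$ containing a nontrivial permutation that moves at most six points is $A_m$ or $S_m$.
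\item (Helfgott and Seress \cite{HS}.) Both $\diam A_m$ and $\diam S_m$ are at most $\exp(O(\log^4m\log\log m))$.
\item (Ore \cite{Ore}.) For $m\ge5$, every element of $A_m$ is a commutator in $A_m$.
\end{itemize}
We also use the following observation, which is proved by taking commutators:
\begin{itemize}
\item[$(*)$] if a homomorphism maps each of finitely many normal subgroups onto the same nonabelian simple group, then it maps their intersection onto that group.
\end{itemize}

\begin{lemma}\label{l:blocks}
Let $H$ be generated by permutations that move at most six points each.

(a) On every orbit of size at least $n_0$, the group $H$ has a system of $m$ blocks of size at most 3, on which it induces $A_m$ or $S_m$.

(b) Every epimorphism $\theta:H\to\Alt(\Omega)$ with $|\Omega|\ge n_0$ is the action on such a system of blocks, suitably indexed by $\Omega$.
\end{lemma}

\begin{proof}
(a) Take a system of maximal blocks. Some generator moves at least two whole blocks, so the blocks have size at most 3. Now apply Jordan's theorem.

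(b) The kernels of the actions of $H$ on its orbits intersect trivially. By $(*)$, the map $\theta$ factors through the action on one orbit, and this orbit must have size at least $n_0$. In that action the kernel on the blocks lies in $S_3^m$ and is solvable, so $\theta$ factors through the action on the blocks. Hence this action is $A_m$ with $m=|\Omega|$. All automorphisms of $A_m$ come from $S_m$, since $m>6$.
\end{proof}

\begin{lemma}\label{l:walk}
Fix $d$. Let $C_1,\dots,C_n$ be lists of $d+1$ elements of a finite group $N$, each list containing 1. Suppose that any $m$ consecutive lists together generate $N$, and let $D=\diam N$. If $n\ge cm^3D^2\log|N|$, where $c$ depends only on $d$, then a product of independent random members of $C_1,\dots,C_n$ takes each value in $N$ with probability at least $1/(2|N|)$.
\end{lemma}

\begin{proof}
Let $f=f_0\in\ell^2(N)$ be a unit vector orthogonal to the constants. Let $f_i$ be the average of the translates $f_{i-1}a$ over $a\in C_i$, and put $\eta^2=(d+1)(1-\|f_m\|^2)$. The difference $\|f_{i-1}\|^2-\|f_i\|^2$ is the average of $\|f_{i-1}a-f_i\|^2$. So $\|f_{i-1}a-f_i\|\le\eta$ for all $i\le m$ and $a\in C_i$, including $a=1$. It follows that $\|fa-f\|\le2m\eta$ for these $a$, and hence $\|fg-f\|\le2mD\eta$ for all $g\in N$. Averaging over $g$ gives $2mD\eta\ge1$. Thus every $m$ consecutive steps multiply the $\ell^2$-distance to the uniform distribution by at most $1-\Omega(1/(mD)^2)$.
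\end{proof}

Apply this to the lists $(1,x,y)$ and prefix the product with $xy$. We get a distribution on words of quasipolynomial length, containing both letters, such that for each giant pair every element of $G=\langle x,y\rangle$ occurs with probability at least $1/(2|G|)$. Below, a \emph{random word} is a sample from this distribution.

\medskip
Call a permutation \emph{tiny} if it is even and moves at most six points. A \emph{configuration} is a tuple $(g;c_1,\dots,c_d)$ of permutations of at most $k$ points in which all $c_i$ are tiny. Its \emph{domain} $\Omega$ is the union of the cycles of $g$ that contain a point moved by some $c_i$. Its \emph{group} $N$ is generated by all conjugates $c_i^{g^j}$. Its \emph{type} is the isomorphism class of its restriction to $\Omega$.

A configuration is \emph{good} if every $c_i$ moves at least four points, $|\Omega|\ge n_0$, and $N=\Alt(\Omega)$. A \emph{rule} assigns to each good configuration an element of its group, compatibly with isomorphisms of the restrictions, and assigns 1 to all other configurations. A good type has no nontrivial automorphisms. So a rule can be chosen freely on one representative of each good type.

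\begin{lemma}\label{l:rule}
Fix $d_0$. There is a quasipolynomial number $n$, divisible by $n_0!$, with the following property. For every $d\le d_0$ and every rule $\alpha$, some word $w$ of length $n$ in $d+1$ letters satisfies
\[
w(g,gc_1,\dots,gc_d)=g^n\,\alpha(g;c_1,\dots,c_d)
\]
for all configurations.
\end{lemma}

\begin{proof}
A type is determined by the action of the $c_i$ on at most $6d$ marked points, together with the next marked point along $g$ after each of them and the distance to it. So there are $k^{O(1)}$ types. The disjoint union of their representatives gives permutations $\mathbf g,\mathbf c_1,\dots,\mathbf c_d$ of $k^{O(1)}$ points. Let $\mathbf N$ be the group generated by all $\mathbf c_i^{\mathbf g^j}$.

The conjugates with any $m=\lceil\log_2|\mathbf N|\rceil+1$ consecutive exponents $j$ already generate $\mathbf N$. Indeed, once one more exponent adds nothing, the subgroup obtained is normalized by $\mathbf g$. With $c_0=1$, we have
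\[
(gc_{i_1})\cdots(gc_{i_n})=g^n\prod_{j=1}^nc_{i_j}^{\,g^{n-j}}.
\]
By Lemma~\ref{l:walk}, it now suffices to prove that $\mathbf N$ contains the element given by $\alpha$ on each type, and that $\diam\mathbf N$ is quasipolynomial.

\emph{Membership.} Let $(g;c_1,\dots,c_d)$ represent a good type, with domain $\Omega$ and group $N$. Let $(g';c'_1,\dots,c'_d)$ represent any other type, with group $N'$. By $(*)$, it is enough to show that the kernel of $\mathbf N\to N'$ maps onto $N$. If it does not, then it maps to 1, since $N$ is simple. So there is an epimorphism $N'\to N$ that sends each generator $(c'_i)^{(g')^j}$ to $c_i^{g^j}$.

By Lemma~\ref{l:blocks}(b), this epimorphism is an action on blocks. Each generator moves at least four blocks and at most six points. So the blocks are single points, and we identify them with the points of $\Omega$. Outside $\Omega$, each generator is even and moves at most two points, so it moves none. Hence the two domains coincide and $c'_i=c_i$. Moreover, $g'$ and $g$ induce the same automorphism of $\Alt(\Omega)$, so $g'=g$. This contradicts the choice of distinct types.

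\emph{Diameter.} On each of its orbits, $\mathbf N$ induces a group with a normal series of bounded length whose factors are direct products of simple groups, each either alternating or of bounded order. This is clear for orbits of size less than $n_0$, and it follows from Lemma~\ref{l:blocks}(a) for the others. Pad these series to a common length, and take the elements of $\mathbf N$ that lie in the $i$th term on all orbits. This gives a normal series of the same kind for $\mathbf N$. Indeed, each new factor is a subdirect product of normal subgroups of the old factors, and a subdirect product of simple groups is a direct product of some of them.

Schreier's lemma gives $\diam H\le\diam(H/K)+(2\diam(H/K)+1)\diam K$ for a normal subgroup $K$ of $H$. So it remains to treat a direct product of $\nu=k^{O(1)}$ simple groups that are all abelian or all nonabelian. In the abelian case the exponent is bounded, and the diameter is $O(\nu)$.

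In the nonabelian case we use a standard argument (see \cite{BS,Don}). Let the factors $F_1,\dots,F_\nu$ have diameter at most $D$, which is quasipolynomial by \cite{HS}. Fix a generating set and an index $i$. For each $j\ne i$, some Schreier generator of length at most $2D+1$ is trivial in $F_j$ and nontrivial in $F_i$. Combine these elements by a balanced tree of commutators. At each node, conjugate one argument by an element of length at most $D$ so that the result stays nontrivial in $F_i$. We get a nontrivial element of $F_i$ of length $O(\nu^2D)$. Its conjugates generate $F_i$, so the product has diameter $O(\nu^3D^2)$.
\end{proof}

\begin{lemma}\label{l:clean}
Let $h=k^{O(1)}$. There are words $Z$ and $Y$ of quasipolynomial length in $h+1$ letters, with $|Z|$ even, that have the following property. Let $n_0\le\kappa\le k$ and $g\in S_\kappa$. Let $c_1,\dots,c_h\in S_\kappa$ be tiny, and suppose that they include a whole conjugacy class $\mathcal K$ of permutations moving at least four points. Then $Z(g,gc_1,\dots,gc_h)=1$, and $Y(g,gc_1,\dots,gc_h)$ is a 3-cycle.
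\end{lemma}

\begin{proof}
Let $d=n_0!$, and take $n$ from Lemma~\ref{l:rule} with $d_0=2d+1$. For a tuple $I$ of indices, let $c_I$ be the corresponding tuple of the $c_j$. We start with two tools.

\emph{Products.} For any rules $\alpha_1,\dots,\alpha_q$ and index tuples $I_1,\dots,I_q$ of length at most $d_0$, there is a word of length $qn$ with value
\[
g^{qn}\prod_{i=1}^q\alpha_i(g;c_{I_i}).
\]
To get it, concatenate the words of Lemma~\ref{l:rule} for the rules $\alpha_i^{g^{-(q-i)n}}$.

\emph{Vetoes.} Let $I_1,\dots,I_m$ be index tuples that begin with $I$. Declare some good types to be \emph{vetoes}, requiring that their initial parts of length $|I|$ are good as well. For a rule $\alpha$, consider the permutation that equals $\alpha(g;c_I)$ if no $(g;c_{I_i})$ is a veto, and equals 1 otherwise. It is a product of $O(m^2+1)$ values of rules, and the number of factors does not depend on $\alpha$.

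This is trivial for $m=0$. For $m=1$, take $\alpha(g;c_I)\,\alpha'(g;c_{I_1})$, where the rule $\alpha'$ cancels the first factor on vetoes and is 1 elsewhere. For $m>1$, use Ore's theorem to write $\alpha=[\beta,\gamma]$ with rules $\beta$ and $\gamma$. Treat $\beta$ with one half of the tuples $I_i$ and $\gamma$ with the other half, and take the commutator of the results. This is the conjunction gate of Barrington \cite{Bar}.

\emph{The word $Z$.} Say that $c$ \emph{owns} a cycle $C$ of $g$ if $(g;c)$ is good and has domain $C$. Every cycle $C$ with $|C|\ge n_0$ has an owner in $\mathcal K$. To see this, number the points of $C$ consecutively. Take $c\in\mathcal K$ that moves only points among $1,\dots,6$ and sends 1 to 2. A nontrivial block system of $\langle g,c\rangle$ on $C$ would consist of residue classes. Then $c$ would move the whole class of 1, which contains a point greater than 6. So this group is primitive on $C$, and $(g;c)$ is good by Jordan's theorem.

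For each $j$, apply the veto construction to $I=(j)$ and the tuples $(j,i)$ with $i<j$. A veto occurs when $c_j$ and $c_i$ own the same cycle. Multiply the results over all $j$, and append one trivial rule, represented by the $n$th power of the letter standing for $g$. Let $q$ be the total number of rule values; it does not depend on $\alpha$. Let $\alpha(g;c)$ be the restriction of $g^{-qn}$ to $C$ if $c$ owns $C$, and 1 if $c$ owns no cycle. This is a rule, because $n$ is even.

Let $Z$ be the resulting word of length $qn$. On each cycle of length at least $n_0$, only the first owner contributes, and it cancels $g^{qn}$. On shorter cycles $g^{qn}$ is trivial, since $n_0!$ divides $n$. So $Z$ has value 1.

\emph{The word $Y$.} Replacing the last letter $g$ of $Z$ by $gc_j$ gives a word with value $c_j$. Using these words and $Z$ as new letters, we may assume that $g=1$. Some $d$-tuple $I$ gives a good configuration, because the members of $\mathcal K$ supported on a fixed set of $n_0$ points generate its alternating group.

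Order all $d$-tuples of indices. To each $I$, apply the veto construction with a rule that always chooses a 3-cycle, and with all tuples $(I,I',i)$ such that $I'$ precedes $I$. A veto occurs when the configurations of $I$, of $I'$, and of $(I,I',i)$ are all good. Let $Y$ represent the product of the results.

Suppose that $I$ and $I'$ are good, with domains $\Omega$ and $\Omega'$. We check that $(I,I',i)$ is good for some $i$. Recall that the alternating groups on two intersecting sets of size at least 3 generate the alternating group on their union. So if $\Omega$ meets $\Omega'$, any index $i$ from $I$ will do. Otherwise take $c_i\in\mathcal K$ supported in $\Omega\cup\Omega'$ and sending a point of $\Omega$ to $\Omega'$; then $\Omega.c_i$ meets both $\Omega$ and $\Omega'$. Hence only the first good tuple contributes, and the value of $Y$ is a 3-cycle.
\end{proof}

Next we fix a list $R$ of $k^6$ words of quasipolynomial length, each containing both letters. We require that, for every giant pair of degree $\kappa$, their values include
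\begin{enumerate}
\item[(R1)] a permutation taking any given ordered triple of distinct points to any other;
\item[(R2)] a permutation having a cycle of any given length $m\le\kappa-2$;
\item[(R3)] a permutation $r$ such that $r^m$ is a 3-cycle for some $m\le k$.
\end{enumerate}
A random word meets each single requirement with probability at least $1/(2k^3)$. For (R3), use the permutations with a 3-cycle, an $m$-cycle, and at most three fixed points, where $m$ is coprime to 6; they form at least a $1/(18k)$ fraction of the group. There are at most $k\cdot k!^2$ giant pairs, so a list of $k^6$ random words works with positive probability.

\begin{lemma}\label{l:merge}
There is a quasipolynomial number $\Lambda$ with the following property. For any words $t_1,t_2$, each containing both letters, there is a word $t$ that contains both letters, has length at most $\Lambda(|t_1|+|t_2|)$, and is a 3-cycle on every giant pair on which $t_1$ or $t_2$ is a 3-cycle.
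\end{lemma}

\begin{proof}
First we attach a list $\mathcal L(\tau)$ to each $\tau\in\{t_1,t_2\}$. Write $\tau^3=uxv$ and put $\bar x=vu$; define $\bar y$ similarly. For $r\in R$, obtain $\bar r$ by reversing $r$ and replacing its letters by $\bar x$ and $\bar y$. Then $|\bar r|\le3|\tau||r|$, and $\bar r=r^{-1}$ whenever $\tau^3=1$. The list $\mathcal L(\tau)$ consists of the $2k^6$ words
\[
a_r=(\bar r\tau r)^2,\qquad b_r=Z\big(r,\,(r\,a_{r'}a_{r''})_{r',r''\in R}\big)\qquad(r\in R),
\]
where $Z$ comes from Lemma~\ref{l:clean} with $h=|R|^2$. On a giant pair of degree $\kappa$, this list has two properties.

(A) \emph{If $\tau$ is a 3-cycle, then the values in $\mathcal L(\tau)$ are exactly 1 and all 3-cycles.} Indeed, the $a_r$ run over all 3-cycles by (R1). So the products $a_{r'}a_{r''}$ are tiny and include all products of two disjoint 3-cycles. Hence $b_r=1$ by Lemma~\ref{l:clean}.

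(B) \emph{Whatever $\tau$ is, some value in $\mathcal L(\tau)$ is even and nontrivial.} All $a_r$ are even. If they are all trivial, then $b_r=r^{|Z|}$, which is even. Since $\kappa\ge\sqrt k$, we have $|Z|<\lcm(\kappa-2)$, so some $m\le\kappa-2$ does not divide $|Z|$. By (R2), some $b_r$ is nontrivial.

Suppose that $t_1$ or $t_2$ is a 3-cycle. By (A), all commutators of a member of $\mathcal L(t_1)$ with a member of $\mathcal L(t_2)$ are tiny. One of them moves at least four points. By (A) and (B), to prove this it suffices to find, for an even $b\ne1$, a 3-cycle $a$ such that $[a,b]$ moves at least four points. If $b$ is a 3-cycle, take $a$ with $\langle a,b\rangle\cong A_4$. Otherwise there are points $s,s'$ such that $s,s',s.b,s'.b$ are distinct. Take $a=(s\ s'\ s'')$ with $s''$ different from these four points. The supports of $a$ and $a^b$ share at most one point, so $[a,b]=a^{-1}a^b$ moves at least five points.

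Now let $(\alpha_j,\beta_j)$, $1\le j\le h$, run over $\mathcal L(t_1)\times\mathcal L(t_2)$, with each pair repeated $k^9$ times; here $h=4k^{21}$. Take independent random words $r_j$, and put
\[
W=\alpha_1\beta_1r_1\,\alpha_2\beta_2r_2\cdots\alpha_h\beta_hr_h .
\]
Let $W_j$ be obtained from $W$ by changing $\alpha_j\beta_j$ to $\beta_j\alpha_j$. As permutations, $W_j=Wc_j$ with $c_j=[\beta_j,\alpha_j]^{s_j}$, where $s_j$ is the suffix of $W$ that starts with $r_j$.

Fix a giant pair on which $t_1$ or $t_2$ is a 3-cycle. Then all $c_j$ are tiny. Reveal $r_h,r_{h-1},\dots$ in this order, and consider the $k^9$ positions $j$ that carry a fixed commutator moving at least four points. Its conjugacy class has at most $k^6$ elements. At each of these positions, $c_j$ equals any given element of the class with conditional probability at least $1/(2k^6)$. So the class is not covered with probability at most $k^6e^{-k^3/2}$. By the union bound, we can fix the $r_j$ so that the class is covered for all such giant pairs. By Lemma~\ref{l:clean}, the word $t=Y(W,W_1,\dots,W_h)$ is as required.
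\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cycle}]
By (R3), on each giant pair one of the $k^7$ words $r^m$, where $r\in R$ and $1\le m\le k$, is a 3-cycle. Merge these words by Lemma~\ref{l:merge} along a balanced binary tree. The tree has depth $O(\log k)$, so the length grows by a factor of $(2\Lambda)^{O(\log k)}$, which is quasipolynomial.
\end{proof}

\section{Conclusion}

We have improved both lower bounds on words separation from the order $\log n\log\log n$ to
\begin{itemize}
\item $\Omega(\log^2n/\log\log n)$ for arbitrary automata;
\item $\Omega(\log^2n)$ for permutational automata.
\end{itemize}
The factor $\log\log n$ between them is lost only in Lemma~\ref{l:mix}.

We do not know whether these bounds are tight. In particular, we could not decide whether $S_k$ and $T_k$ have identities of quasipolynomial length without inverses, which would make $\Sep(n)$ grow faster than every power of $\log n$. Proposition~\ref{p:cycle} shows that generating pairs of alternating and symmetric groups are no obstacle. Our merging lemma does not extend to the groups $A_5\wr\mathbb Z_m$, in which the value of a word can move few points only if its image in $\mathbb Z_m$ is trivial. The next question is therefore whether all groups $A_5\wr\mathbb Z_m$ with $m\le k$ share a positive identity of length $e^{o(\sqrt k)}$. If every such common identity has length $e^{k^{\Omega(1)}}$, then $\Sep(n)$ and $\Sepp(n)$ are polylogarithmic.

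\end{document}
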